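# Closed-string expansion of Chern-Simons theory on hyperbolic three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact free energy of SU($N$) Chern-Simons theory at level $k$ is shown to have a genus expansion on an infinite family of closed hyperbolic three-manifolds. The expansion is asymptotic to all orders, holds at every 't Hooft coupling, and is uniform down to zero coupling. Each manifold bounds a thickened two-complex $X$. Its free energy is $\chi(X)$ times that of the three-sphere, plus $b_2(X)\ln N$, plus terms of genus at least two that are computed by skein theory. At weak coupling, the Euler characteristic of the moduli space $\mathcal M_g$ found by Periwal is replaced by that of $X\times\mathcal M_g$, plus a rational correction. The correction vanishes up to a genus that grows linearly with the length of the shortest face of $X$.

&nbsp;

't Hooft's expansion [1] sorts the Feynman diagrams of a gauge theory by genus. It is a statement about perturbation theory around one classical solution. Whether the exact partition function has such an expansion is a separate question, since the number of classical solutions can itself grow with $N$.

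Periwal [2] answered this question for Chern-Simons theory on $S^3$. He found that at weak coupling the genus $g$ term is the Euler characteristic [3] of the moduli space $\mathcal M_g$ of Riemann surfaces. He also found odd powers of $N$ on the three-torus, and asked what happens on other manifolds. Gopakumar and Vafa [4] later identified the string theory for $S^3$.

Most subsequent results concern the contribution of a single flat connection. They include the matrix models for lens spaces and Seifert spaces [5], the analyticity of the perturbative free energy around the trivial connection [6], and the large $N$ behaviour of complex connections on hyperbolic manifolds [7]. The full surgery sum has been expanded formally, assuming a string duality [8]. Asymptotic theorems for hyperbolic manifolds of the kind used below are known at fixed rank and a different root of unity [9]. I know of no closed hyperbolic manifold on which the exact partition function has been controlled when $N$ and $k$ grow together. This Letter gives infinitely many.

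Let $Z[M]$ be the Witten-Reshetikhin-Turaev invariant [10] in the canonical framing, normalized by $Z[S^2\times S^1]=1$, so that $Z[S^3]=S_{00}$. I use the standard gluing and surgery rules of this theory, and its unitarity [11]. Put $F=\ln Z$, which is opposite in sign to [2], and
$$
\kappa=N+k,\qquad x=\frac N\kappa,\qquad q=e^{i\pi/\kappa},\qquad a=q^N=e^{i\pi x},\qquad [j]=\frac{q^j-q^{-j}}{q-q^{-1}},\qquad u=\frac1{[N]} .
$$

The manifolds come from Turaev's shadows [11], in the form given by Costantino and Thurston [12]. A *block* is $S^3$ with a planar tetrahedral graph in it, with small balls around the four vertices removed. It contains six arcs, and three of them end on each boundary sphere. Let $\Gamma$ be a connected four-valent graph with $v$ vertices and no loops or multiple edges. Take a block for each vertex. For each edge, glue the two corresponding spheres, reversing orientation and matching the endpoints of the arcs in any way. The result is $Y=\#^{v+1}(S^2\times S^1)$, containing a link $L=L_1\cup\dots\cup L_\ell$, which I orient arbitrarily. Let $p_i$ be the number of arcs in $L_i$.

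Give $L$ any framing, and let $M$ be obtained by surgery on it. Then $M$ bounds a four-manifold made of one-handles and of two-handles attached along $L$. This four-manifold retracts onto a two-complex $X$, consisting of $\Gamma$ and a $p_i$-sided face for each $L_i$. Thus $\chi(X)=\ell-v$, and $H_2(X;\mathbf Z)$ carries an intersection form.

**Theorem.** *Suppose that every $p_i\ge16$. Then $M$ is hyperbolic. Suppose also that $H_1(X;\mathbf Z)$ has no torsion and that the intersection form vanishes. Then there are Laurent polynomials $f_g\in\mathbf Q[a^{\pm1}]$, $g\ge2$, such that for every $\eta>0$ and $G\ge1$,*
$$
F[M]=\chi(X)\,F[S^3]+b_2(X)\ln N+\sum_{g=2}^G f_g(a)\,[N]^{2-2g}+O(N^{-2G})\tag{1}
$$
*as $N\to\infty$, uniformly in $k\ge\eta N$. Each $f_g$ is given by a finite skein computation, and $f_g=0$ if $2g-2<\min_i p_i/15-1$.*

Since $u=\sin(\pi/\kappa)/\sin\pi x$, the sum in (1) is a series in $\kappa^{-2}$ at fixed $x$, as on the sphere. The two homological hypotheses serve only to remove abelian phases. Equation (14) below holds without them. Examples satisfying all the hypotheses exist for every $\Gamma$, and are given after the proof.

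The proof discards the large representations and expands the small ones. This plan is familiar from two-dimensional Yang-Mills theory [13], and was made rigorous for flat connections on surfaces in [14]. There each representation is weighted by an explicit negative power of its dimension. Here the weight is a network of $6j$-symbols with multiplicities, and the decay has to be proved. The sum over quantum dimensions must also be controlled uniformly in the level.

Hyperbolicity follows from known results. The complement of $L$ is made of $2v$ regular ideal octahedra, and each arc contributes an annulus of height one to a system of disjoint cusp tori [12,15]. The surgery curve on $L_i$ crosses $p_i$ annuli, so its length is at least $p_i$. A filling along slopes of length at least $p>2\pi$ is hyperbolic, and keeps at least the fraction $(1-4\pi^2/p^2)^{3/2}$ of the volume [16]. Hence $M$ is hyperbolic, with volume greater than $5v$.

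The starting point for (1) is the surgery formula
$$
Z[M]=\omega\,S_{00}^{\,\chi(X)}\sum_{\lambda_1,\dots,\lambda_\ell}d_{\lambda_1}\cdots d_{\lambda_\ell}\,W(\lambda),\qquad W(\lambda)=\frac{Z[Y;L,\lambda]}{Z[Y]} .\tag{2}
$$
The colours $\lambda_i$ are the integrable weights, and $d_\lambda=S_{0\lambda}/S_{00}\ge1$. The phase $\omega$ is $\exp[-i\pi k(N^2-1)/4\kappa]$ raised to the signature of the intersection form. From now on $k\ge\eta N$ and $N$ is large, so $u$ is comparable to $1/N$. Constants may depend on $\eta$, on $L$ and on the order of the expansion, but never on $N$ or $k$.

The first step is to prove that, for all colours,
$$
|W(\lambda)|\le\prod_i d_{\lambda_i}^{-p_i/15}.\tag{3}
$$

Number the spheres of one block $1,\dots,4$, and let $d_{ij}$ be the dimension of the colour on the arc from sphere $i$ to sphere $j$. The Hilbert space $H_i$ of sphere $i$ is the space of invariants in the product of its three colours. Take the theta graph as its inner product. Filling the four holes with vectors gives a tetrahedral graph, whose value is a four-linear form $T$ on $H_1,\dots,H_4$.

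A ball containing a unit vector has squared norm $S_{00}$ as a state of the field theory. The state of the block is therefore $T/S_{00}$. Since $Z[Y]=S_{00}^{-v}$, the number $W(\lambda)$ is, up to a framing phase, the contraction of the $v$ tensors $T$ along the edges of $\Gamma$. The gluing maps in this contraction are unitary.

Any splitting of the four spheres into inputs and outputs makes $T$ an operator. Its operator norms satisfy
$$
\|T\|_{12|34}\le(d_{12}d_{34})^{-1/2},\qquad
\|T\|_{1|234}\le(d_{23}d_{24}d_{34})^{-1/6},\qquad
\|T\|_{\emptyset|1234}\le1,\tag{4}
$$
and likewise for any permutation of the spheres.

For the first bound, join a vector of $H_1$ to a vector of $H_2$ along their common arc. By Schur's lemma, this map from $H_1\otimes H_2$ to the invariants of the four remaining legs is $d_{12}^{-1/2}$ times an isometry. The same holds for $H_3\otimes H_4$, with $d_{34}$. The form $T$ is the pairing of the two images, so Cauchy-Schwarz gives the bound. This is the usual unitarity bound on $6j$-symbols, used for convergence questions on surfaces in [17].

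For the other two, note that the multiplicity $\mathcal N$ of a triple $\alpha,\beta,\gamma$ obeys $\mathcal Nd_\gamma\le d_\alpha d_\beta$ and $\mathcal Nd_\beta\le d_\alpha d_\gamma$. Hence $\mathcal N\le d_\alpha$. Summing over an orthonormal basis of $H_2$ now gives
$$
\|T\|_{1|234}^2\le\frac{\dim H_2}{d_{12}d_{34}}\le\frac1{d_{34}} .
$$
The same holds with $d_{23}$ or $d_{24}$ in place of $d_{34}$, and the geometric mean is the second bound. Summing over a basis of $H_1$ as well gives $\|T\|^2_{\emptyset|1234}\le d_{12}/d_{34}$. By symmetry this is also at most $d_{34}/d_{12}$, and the third bound follows.

Now order the vertices of $\Gamma$. At each vertex, take as inputs the edges that come from earlier vertices. The contraction becomes a product of operators $T\otimes1$, so $|W|$ is at most the product of the corresponding bounds in (4). Take the geometric mean of this inequality over all $v!$ orders.

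A vertex has four distinct neighbours. It therefore has $0,1,2,3$ or $4$ inputs with probability $1/5$ each, and all subsets of a given size are equally likely. A given arc occurs in the bound for one of the three splittings of type $2|2$, and for two of the four splittings of type $1|3$. The mean exponent of its inverse dimension is
$$
\frac15\cdot\frac13\cdot\frac12+\frac25\cdot\frac12\cdot\frac16=\frac1{15}.
$$
This proves (3). Each term of the sum in (2) is thus at most $\prod_i d_{\lambda_i}^{-\epsilon_i}$ in modulus, where
$$
\epsilon_i=\frac{p_i}{15}-1>0 .
$$

The second step is to estimate $\sum_\lambda d_\lambda^{-\gamma}$ for a fixed, arbitrarily small $\gamma>0$. Up to normalization this is the function $\Xi$ introduced at the end of [2].

Describe $\lambda$ by its affine Dynkin labels $y_i\ge0$, $i\in\mathbf Z_N$, which sum to $k$. For a nonempty proper cyclic interval $I\subset\mathbf Z_N$, put $y_I=\sum_{i\in I}y_i$. Weyl's formula says that $d_\lambda$ is the product of $[\,|I|+y_I]/[\,|I|\,]$ over the intervals that avoid $0$. An interval and its complement have the same value of $[\,|I|+y_I]$. For $0<r<N$ and $0\le t\le k$, define
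$$
\phi_r(t)=\ln[r+t]-\Big(1-\frac tk\Big)\ln[r]-\frac tk\ln[r+k].
$$
Then, summing over all intervals,
$$
2\ln d_\lambda=\sum_I\phi_{|I|}(y_I).\tag{5}
$$
Indeed, $\sum_{|I|=r}y_I=rk$ for every $\lambda$, so the two sides differ by a constant. Both vanish at the vacuum, where each $y_I$ is $0$ or $k$.

Every term of (5) is nonnegative. The function $\phi_r$ vanishes at both ends, and $\sin\theta\le\theta$ gives $\phi_r''\le-(r+t)^{-2}$. Therefore
$$
\phi_r(t)\ge\ln\Big(1+\frac tr\Big)-\frac tk\ln\Big(1+\frac kr\Big)\ge0 .
$$
Put $\xi=k/r\ge\eta$. For $t\le k/2$, concavity shows that the subtracted term is at most
$$
\frac{\ln(1+\xi)}{2\ln(1+\xi/2)}\,\ln\Big(1+\frac tr\Big).
$$
The prefactor is less than one and tends to $1/2$ as $\xi\to\infty$, so it is bounded away from one for $\xi\ge\eta$. Call $I$ *light* if $y_I\le k/2$. We have found a constant $c>0$, depending only on $\eta$, with
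$$
\ln d_\lambda\ge c\sum_{I\ \rm light}\ln\Big(1+\frac{y_I}{|I|}\Big).\tag{6}
$$

Two consequences will be needed. Let $y'$ be the second largest label. At least $N-1$ complementary pairs of intervals separate the two largest labels. Each pair has a light member, so
$$
\ln d_\lambda\ge c\,(N-1)\ln(1+y'/N).\tag{7}
$$
Any label $y_i\le k/2$ is at most $Ny'$. This is clear unless $y_i$ is the largest label, and in that case the others sum to at least $y_i$. Such a label therefore obeys $1+y_i\le N^2d_\lambda^{\,1/(c(N-1))}$.

Next choose $j$ so that the labels in $\{0,\dots,j-1\}$, and those in $\{j+1,\dots,N-1\}$, each sum to at most $k/2$. For $i\ne j$, let $\rho_i\ge1$ be the position of $i$ in its set, counted from the nearer end. Each value of $\rho_i$ occurs at most four times. For $r\le\rho_i$, all $r$ intervals of length $r$ that contain $i$ are light. By concavity, $\ln(1+y_I/|I|)\ge|I|^{-1}\sum_{i\in I}\ln(1+y_i)$. Hence (6) gives
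$$
\ln d_\lambda\ge c\sum_{i\ne j}\rho_i\ln(1+y_i).\tag{8}
$$

Fix an integer $Q\ge4/(c\gamma)$. There are fewer than $4Q$ labels with $\rho_i<Q$, and the bound following (7) applies to each. For large $N$ it gives $\prod_{\rho_i<Q}(1+y_i)^2\le N^{16Q}d_\lambda^{\gamma/2}$. Using (8) for the other half of $d_\lambda^{-\gamma}$,
$$
d_\lambda^{-\gamma}\le N^{16Q}\prod_{\rho_i<Q}(1+y_i)^{-2}\prod_{\rho_i\ge Q}(1+y_i)^{-c\gamma\rho_i/2}.
$$
The weight $\lambda$ is determined by $j$ and the labels $y_i$ with $i\ne j$. Summing over these,
$$
\sum_\lambda d_\lambda^{-\gamma}\le N^{16Q+1}\,\zeta(2)^{4Q}\prod_{\rho\ge Q}\zeta(c\gamma\rho/2)^4=O(N^{16Q+1}).\tag{9}
$$

It remains to identify the weights of small dimension. Let $J$ be the simple current, whose Young diagram is one row of $k$ boxes. Fusion with $J$ rotates the labels and preserves $d_\lambda$. Let $(\mu,\nu)$ be the composite representation [13] whose highest weight is the sum of those of $\mu$ and of the dual of $\nu$. Call $\lambda$ *$R$-small* if
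$$
\lambda=J^m(\mu,\nu),\qquad m\in\mathbf Z_N,\qquad|\mu|+|\nu|\le R .
$$
For fixed $R$ and large $N$ this expression is unique, since the position of the largest label determines $m$.

I claim that $d_\lambda\le N^{cR/6}$ forces $\lambda$ to be $R$-small, for large $N$. By (7), $y'=O(\ln N)$. By (8), only $O(\ln N)$ labels are nonzero. Rotate the largest label to position $0$. The others then sum to $O(\ln^2N)$, so every interval avoiding $0$ is light and has $y_I\le\sqrt N$.

Put $i'=\min(i,N-i)$. For $\sqrt N\le r\le N/2$, the label $i\neq0$ lies in $\min(i',r)$ such intervals of length $r$. The sum of $1/r$ over this range exceeds $\frac13\ln N$, and $\ln(1+t)\ge t/2$ for $0\le t\le1$. So (6) gives
$$
\ln d_\lambda\ge\frac c6\,\ln N\sum_{i\ne0}y_i\min(i',\sqrt N).
$$
For $N>R^2$ it follows that $\sum_{i\neq0} y_i\,i'\le R$. This sum is $|\mu|+|\nu|$, where $\mu$ has $y_i$ columns of height $i$ and $\nu$ has $y_{N-i}$ columns of height $i$, for $i<N/2$. The claim is proved.

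Combining the claim with (9), applied to $\gamma/2$, gives
$$
\sum_{\lambda\ {\rm not}\ R\text{-small}}d_\lambda^{-\gamma}=O\big(N^{C-c\gamma R/12}\big),\tag{10}
$$
with $C$ independent of $R$. By (3), (9) and (10), for each $G$ there is an $R$ such that keeping only $R$-small colours changes the sum in (2) by $O(N^{-2G})$.

The third step removes the simple currents. Present $Y$ by zero surgery on an unlink in $S^3$, whose components I call dotted circles. Draw $L$ in their complement, and let $B$ be its linking matrix. In $W$, each dotted circle acts as the projector onto the invariants of the strands passing through it. The groups
$$
\Lambda=H_2(X;\mathbf Z)\subset\mathbf Z^\ell,\qquad A=H_2(X;\mathbf Z_N)\subset\mathbf Z_N^\ell
$$
consist of the combinations of the $L_i$ whose linking number with every dotted circle vanishes. The intersection form is the restriction of $B$ to $\Lambda$.

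Let $\lambda_i=J^{m_i}(\mu_i,\nu_i)$ be $R$-small, and put $n_i=|\mu_i|-|\nu_i|$. Through a dotted circle pass a power of $J$ and a summand of a product of boundedly many copies of the fundamental representation $V$ and its dual. Each copy changes $y_0$ by at most one, while a nontrivial power of $J$ has $y_0=0$. For large $k$ there are thus no invariants unless the power of $J$ is trivial. The numbers of copies of $V$ and $V^*$ must then agree modulo $N$, and so must be equal. Hence $W=0$ unless $m\in A$ and $n\in\Lambda$.

For such $m$ and $n$, the symmetry principle [18] gives
$$
W\big(J^m(\mu,\nu)\big)=\theta^{\,m\cdot Bm}\,e^{-2\pi i\,m\cdot Bn/N}\,W\big((\mu,\nu)\big),\qquad\theta=e^{i\pi k(N-1)/N}.\tag{11}
$$
To see this, split each $L_i$ into parallel copies coloured $J^{m_i}$ and $(\mu_i,\nu_i)$, and pull the two links apart. The monodromy of $J$ with a colour of $N$-ality $n$ is the scalar $e^{-2\pi in/N}$, and the twist of $J$ is $\theta$. The dotted circles contribute no phase, because $m\in A$. The sum over $m$ therefore produces the Gauss sum
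$$
\mathcal G_n=\sum_{m\in A}\theta^{\,m\cdot Bm}\,e^{-2\pi i\,m\cdot Bn/N}.
$$

The last step is to expand the contribution of the composite colours. By a *series* I mean a Laurent series in $u$ with a pole of finite order, whose coefficients lie in $\mathbf Q[a^{\pm1}]$ and do not otherwise depend on $N$ or $k$. After the pole is removed it must converge uniformly for $|a|=1$ and small $|u|$. Since $q-q^{-1}=(a-a^{-1})u$, we have $q+q^{-1}=\sqrt{4+(a-a^{-1})^2u^2}$. So for fixed $j$, both $[j]$ and $1/[j]$ are series even in $u$.

For links coloured by $V$, multiply each crossing of sign $\pm$ by $q^{\pm1/N}$, and denote the rescaled expectation value by $\langle D\rangle$. It obeys the framed HOMFLY rules. A positive crossing minus a negative crossing is $(a-a^{-1})u$ times the smoothing, a positive curl gives $a$, and an unknot gives $1/u$. A smoothing changes the number $|D|$ of components by one. By induction on the number of crossings,
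$$
\langle D\rangle\in u^{-|D|}\,\mathbf Z[a^{\pm1},u^2]\qquad\text{for }D\subset S^3 .
$$

For $D\subset Y$, the value $\langle D\rangle$ is still a series with the parity of $|D|$. The argument is a deformed version of Weingarten's integration formula [19]. Suppose $h$ strands pass through a dotted circle in each direction. For $h<\min(N,k)$ their invariants form a space of dimension $\dim{\rm End}(V^{\otimes h})=h!$. Bending the positive permutation braids gives vectors $e_\sigma$ in this space. Bending their inverses gives covectors $e^\tau$.

The pairing $K_{\tau\sigma}=e^\tau(e_\sigma)$ is the value of the closed braid $\tau^{-1}\sigma$. It equals $u^{-h}$ if $\sigma=\tau$, and otherwise the closed braid has fewer than $h$ components. Thus $K=u^{-h}(1-E)$, where $E$ is a polynomial matrix divisible by $u$. The entry $E_{\tau\sigma}$ has the parity of $|\sigma|+|\tau|$, where $|\sigma|$ counts inversions. For small $u$ the matrix $K$ is invertible, so the $e_\sigma$ are a basis, and the projector is
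$$
\sum_{\sigma,\tau}e_\sigma\,(K^{-1})_{\sigma\tau}\,e^\tau,\qquad K^{-1}=u^h(1+E+E^2+\cdots).
$$
The entry $(K^{-1})_{\sigma\tau}$ is a series with the parity of $h+|\sigma|+|\tau|$. Inserting $e_\sigma e^\tau$ changes $|D|$ by the same number modulo two. Indeed, $e_1e^1$ amounts to $h$ oriented saddle moves, and smoothing the $|\sigma|+|\tau|$ crossings reduces the general case to this one. Removing the dotted circles one at a time proves the assertion.

Composite colours reduce to links of this kind. Let $P_j$ and $\bar P_j$ be the virtual representations with characters ${\rm tr}\,U^j$ and ${\rm tr}\,U^{-j}$. In terms of these power sums, Koike's formula [20] reads
$$
(\mu,\nu)=\sum_{\alpha\vdash|\mu|,\ \beta\vdash|\nu|}\frac{\chi^\mu(\alpha)\chi^\nu(\beta)}{z_\alpha z_\beta}\,{:}P_\alpha\bar P_\beta{:}\,,\qquad
{:}P_\alpha\bar P_\beta{:}\,=\exp\Big(-\sum_jj\,\frac{\partial^2}{\partial P_j\,\partial\bar P_j}\Big)P_\alpha\bar P_\beta .
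$$
Here $\chi^\mu$ is a character of the symmetric group, $z_\alpha$ is the order of the centralizer of the cycle type $\alpha$, and $P_\alpha=\prod_iP_{\alpha_i}$. Orthogonality of characters gives
$$
\Omega_{s,t}\equiv\sum_{|\mu|=s,\ |\nu|=t}d_{(\mu,\nu)}\,(\mu,\nu)=\sum_{\alpha\vdash s,\ \beta\vdash t}\frac{\dim_q({:}P_\alpha\bar P_\beta{:})}{z_\alpha z_\beta}\,{:}P_\alpha\bar P_\beta{:}\,.\tag{12}
$$
The quantum dimension of a power sum is
$$
\dim_qP_j=\dim_q\bar P_j=\frac1{u\,[j]}\,\frac{a^j-a^{-j}}{a-a^{-1}},
$$
an odd series with a simple pole. The term $\alpha=(1^{|\mu|})$, $\beta=(1^{|\nu|})$ of Koike's formula then shows that $d_{(\mu,\nu)}$ is a positive constant times $u^{-|\mu|-|\nu|}(1+O(u))$.

Products of colours correspond to parallel cables. By a theorem of Aiston [21], $[j]P_j$ is represented in the HOMFLY skein of the annulus by the sum of the closures of the $j$ braids
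$$
\sigma_{j-1}^{-1}\cdots\sigma_{i+1}^{-1}\,\sigma_i\cdots\sigma_1,\qquad0\le i<j,
$$
where the $\sigma_i$ are the elementary braids. Each closure is a single curve. Reversing its orientation gives $\bar P_j$.

For $s,t\in\mathbf Z_{\ge0}^\ell$ with $n=s-t\in\Lambda$, let $Z_{s,t}$ be the rescaled value of $L$ with each $L_i$ decorated by $\Omega_{s_i,t_i}$. The crossings of the cable that come from those of $L$ have total sign $n\cdot Bn$. Hence
$$
\sum_{|\mu_i|=s_i,\ |\nu_i|=t_i}\ \prod_id_{(\mu_i,\nu_i)}\;W\big((\mu,\nu)\big)=q^{-n\cdot Bn/N}\,Z_{s,t}.\tag{13}
$$

The series $Z_{s,t}$ is even in $u$. Normal ordering removes power sums in pairs. So in each term of (12), the number of odd factors $\dim_qP_j$ and the number of curves are congruent modulo two. The curves in turn contribute a series with the parity of their number.

The order of $Z_{s,t}$ follows from (3), which gives
$$
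Z_{s,t}=O\big(u^{\sum_i\epsilon_i(s_i+t_i)}\big).
$$
Let $N\to\infty$ at a fixed rational value of $x$. The coefficients of all lower powers of $u$ must vanish at $a=e^{i\pi x}$. They are Laurent polynomials with infinitely many zeros, so they vanish identically. Only finitely many pairs $(s,t)$ therefore contribute to any one power of $u$, and
$$
\Phi_n=\sum_{s-t=n}Z_{s,t}\ \in\ \mathbf Q[a^{\pm1}][[u^2]]
$$
is a well-defined formal series. Its constant term is $1$ for $n=0$, and $0$ otherwise.

The four steps can now be assembled. Let $\Phi_n^{(G)}$ be $\Phi_n$ truncated after $u^{2G-2}$. It vanishes for all but finitely many $n$. Take $R$ large enough for the estimate following (10), and also large enough to include every $(s,t)$ that contributes to this order. Then, whenever all $p_i\ge16$,
$$
Z[M]=\omega\,S_{00}^{\,\chi(X)}\Big\{\sum_{n\in\Lambda}\mathcal G_n\,q^{-n\cdot Bn/N}\,\Phi_n^{(G)}+O\big(|A|\,N^{-2G}\big)\Big\},\tag{14}
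$$
uniformly in $k\ge\eta N$.

If $H_1(X;\mathbf Z)$ has no torsion, then $A=\Lambda/N\Lambda$. If the intersection form vanishes as well, every phase in (14) equals one, and $\mathcal G_n=|A|=N^{b_2(X)}$. Taking the logarithm gives (1), with
$$
\sum_{g\ge2}f_g(a)\,u^{2g-2}=\ln\sum_{n\in\Lambda}\Phi_n .
$$
Every $Z_{s,t}$ other than $Z_{0,0}=1$ has order at least $\min_i\epsilon_i$, which gives the stated vanishing of the $f_g$. The theorem is proved.

The powers of $u$ in this computation count Euler characteristics. A factor $\dim_qP_j$ is a disc covering a face of $X$ with degree $j$, and each unknot left by the skein rules bounds a disc. Both have weight $1/u$. Saddle moves, smoothings and the transpositions in $E$ are bands, of weight $u$. The contractions in the normal ordering are tubes, which carry no power of $u$. The remaining powers of $u^2$ may be counted as handles. The pieces join into closed oriented surfaces $\Sigma$ mapped to $X$, weighted by $[N]^{\chi(\Sigma)}$. In this sense the target of the string is $X$, or its four-dimensional thickening.

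Because (1) is uniform in $k$, it includes the limit studied in [2], in which $k\to\infty$ before $N$ becomes large. There $a\to1$ and $[N]\to N$. Inserting the expansion of $F[S^3]$, and dropping terms that vanish as $k\to\infty$, gives
$$
\begin{aligned}
F[M]\sim{}&\chi(X)\Big\{\frac{N^2}2\Big(\ln2\pi x-\frac32\Big)-\frac12\ln x-\frac1{12}\ln N+\zeta'(-1)\Big\}+b_2(X)\ln N\\
&+\sum_{g\ge2}\Big\{\chi(X\times\mathcal M_g)+f_g(1)\Big\}N^{2-2g}.
\end{aligned}\tag{15}
$$
Here $\chi(\mathcal M_g)=B_{2g}/[2g(2g-2)]$ is the orbifold Euler characteristic [3], and $B_{2g}$ is a Bernoulli number. The space $X\times\mathcal M_g$ parametrizes the constant maps from surfaces of genus $g$ to $X$. Periwal's formula has the form (15) with $X$ a point, whose thickening is the four-ball.

Two families of examples show that the hypotheses can be met and that the corrections $f_g$ do occur. For the first, take any $\Gamma$. If two different components of $L$ cross the same sphere, exchanging their endpoints in the gluing joins them into one. Repeat this until the three strands at each sphere belong to one component. Since $\Gamma$ is connected, $L$ is then a knot, with $p_1=6v\ge30$.

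The knot runs three times over each edge of $\Gamma$, so its class in $H_1(\Gamma)$ has coefficients $\pm1$ or $\pm3$. They cannot all be $\pm3$ around one block. If they were, every vertex of the tetrahedron would be a source or a sink, which is impossible on a triangle. The class is therefore primitive, so $H_2(X;\mathbf Z)=0$ and $H_1(X;\mathbf Z)$ has no torsion. The theorem applies for every framing. Only terms with $s=t$ occur, so the corrections begin at order $2\epsilon_1$ or later, and
$$
F[M]=(1-v)\,F[S^3]+O\big(N^{2-4v/5}\big).\tag{16}
$$
There are thus closed hyperbolic manifolds whose free energy agrees with a multiple of the sphere's through any prescribed genus, at every coupling.

For the second family, I put a closed surface inside $X$. The graph $K_{3,3}$ tiles the torus by three hexagons. Reversing the cyclic order at one vertex merges them into one 18-gon, and gives a closed oriented surface $S$ of genus two. Now take a cycle of length at least seven, join its second neighbours by chords, and delete three disjoint chords. Joining their six endpoints to the six vertices of $K_{3,3}$ gives a graph $\Gamma$ with $v\ge13$.

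In each block of $K_{3,3}$, three arcs avoid the sphere of the outgoing edge. Glue these arcs so that they form the boundary $L_1$ of the 18-gon. By exchanges on the edges outside $K_{3,3}$, join all other arcs into one component $L_2$. Then $p_1=18$ and $p_2=6v-18\ge60$. The class of $L_1$ in $H_1(\Gamma)$ is zero, and that of $L_2$ is primitive by the argument above. So $H_1(X;\mathbf Z)$ has no torsion and $\Lambda$ is generated by $S$. Frame $L_1$ by the ribbon surface around $K_{3,3}$ that it bounds. Then $S\cdot S=0$, and the theorem applies.

Terms with a nontrivial colour on $L_2$ have order at least $\epsilon_2\ge3$. If $L_2$ has the trivial colour, cut $Y$ along its spheres. Each of the nine spheres crossed by $L_1$ gives $1/d_\lambda$, and six zero-framed unknots remain, so $W=d_\lambda^{-3}$. These terms sum to $\sum d_{(\mu,\nu)}^{-2}=1+2u^2+O(u^4)$. Therefore
$$
F[M]=(2-v)\,F[S^3]+\ln N+\frac2{[N]^2}+O(N^{-4}).\tag{17}
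$$
The coefficient $f_2=2$ counts a string wrapped once on $S$, with either orientation. The term $\ln N$ counts the $N$ simple currents that can colour $S$.

How far does the result extend? If $\Gamma$ and the $p_i$ are unrestricted, the construction gives every closed oriented three-manifold [12]. The odd powers of $N$ on the three-torus show that some hypothesis is needed. The number 16 is unlikely to be optimal, since the argument for hyperbolicity needs only $p_i\ge7$. The present method does not reach homology spheres. Its hypothesis forces $\chi(X)\le-5v/8$, and hence $b_1(M)\ge1-\chi(X)>4$. In this range the perturbative invariant studied in [6] vanishes, so the two results apply to different manifolds. Finally, I have proved that (1) is asymptotic, but not that it is Borel summable, and I have not found a worldsheet action that produces the $f_g$. Equations (15) and (17) give the constant-map term and a first instanton term that such an action would have to reproduce.

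&nbsp;
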